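\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\iso}{\operatorname{Iso}}
\newcommand{\bet}{\mathrm{b}_1}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{center}
\large Diameter and covering numbers of spaces with\\ trivial first Betti number
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let a finite group $G$ act by isometries on a compact geodesic space $X$ with $\bet(X)=0$. We prove that
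\[ \diam(X)/\diam(X/G)\le 2\exp\big(C\sqrt{\log N}\big), \]
where $C$ is an effective absolute constant and $N$ is the number of balls of radius $\diam(X/G)$ needed to cover $X$. Since $N\le |G|$, this improves the growth rate of Zamora's bound $4\sqrt{|G|}$, and of the bound $O_\eps(|G|^\eps)$ due to Benjamini, Finucane and Tessera. The estimate does not involve the order of $G$, so it also applies to vertex-transitive graphs with large stabilizers. For closed $n$-manifolds with non-negative Ricci curvature and finite fundamental group, it shows that passing to the universal cover multiplies the diameter by at most $C^n$. The classification of finite simple groups is not used.
\end{abstract}

\section{Introduction}

\subsection{Diameter}

The diameter of a connected cover of a circle is proportional to the number of sheets. A cover with trivial first Betti number has much less room to spread out, and Petrunin asked how much \cite{petrunin}.

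\begin{problem}[Petrunin]\label{prob}
Let $M$ be a closed Riemannian manifold with finite fundamental group. How large can $\diam(\tilde M)/\diam(M)$ be, given the order of $\pi_1(M)$?
\end{problem}

More generally, let a finite group $G$ act by isometries on a compact geodesic space $X$ with $\bet(X)=0$. Zamora \cite{zamora} bounded $\diam(X)/\diam(X/G)$ by $4\sqrt{|G|}$. He also derived from the work of Benjamini--Finucane--Tessera \cite{bft} that the ratio is $O_\eps(|G|^\eps)$ for every $\eps>0$, with no control on the constants. Our main result is the following.

\begin{theorem}\label{thm:main}
There is an effective absolute constant $C$ with the following property. Let $X$ be a compact geodesic space with $\bet(X)=0$, let $G\le\iso(X)$ be finite, and let $r\ge\diam(X/G)$ be positive. If $X$ is covered by $N$ closed balls of radius $r$, then
\[ \diam(X)\le 2r\exp\big(C\sqrt{\log N}\big). \]
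\end{theorem}

The balls of radius $\diam(X/G)$ centered on an orbit cover $X$. Hence, unless $X$ is a point, every $p\in X$ satisfies
\[ \frac{\diam(X)}{\diam(X/G)}\le 2\exp\big(C\sqrt{\log|Gp|}\big)\le 2\exp\big(C\sqrt{\log|G|}\big). \]
For solvable groups the proof gives more.

\begin{theorem}\label{thm:solvable}
If in Theorem \ref{thm:main} the group $G$ is solvable and $N\ge3$, then $\diam(X)\le r\exp(C(\log\log N)^2)$ for an absolute constant $C$.
\end{theorem}

Petrunin conjectured that the answer to Problem \ref{prob} is at most a power of $\log|\pi_1(M)|$. We do not prove this conjecture.

Several recent results are close to ours. The argument of \cite{bft} rests on the Breuillard--Green--Tao theorem \cite{bgt}, which has now been made effective, with quasi-polynomial bounds \cite{quant,convex}. A bound $\exp((\log K)^a)$ in that theorem would be expected to give the exponent $a/(a+1)$ in place of our $1/2$, which is weaker when $a>1$. A companion manuscript reported in \cite{quant} obtains the growth gap $\exp(c(\log R)^2)$ for groups that are not virtually nilpotent. Our exponent matches that gap, although the gap itself places no restriction on a finite group. Finally, Eberhard--Maini--Sabatini--Tracey \cite{emst} bound the diameter of a finite group in terms of its order, its composition factors, and the exponents of its abelian sections. We use none of these theorems.

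For a graph $\Gamma$, let $P_k(\Gamma)$ be the complex obtained by filling each simple loop of length at most $k$ with a disk.

\begin{corollary}\label{cor:graph}
Let $\Gamma$ be a connected vertex-transitive graph with $n$ vertices and degree $q$, and let $k\ge3$. If $\bet(P_k(\Gamma))=0$, then
\[ \diam(\Gamma)\le 4k\exp\Big(C\sqrt{\log\tfrac{n}{q+1}}\Big). \]
\end{corollary}

This applies to the Cayley graph $\Gamma(G,S)$ of any finite group presented with relators of length at most $k$. Another consequence is an effective form, in non-negative Ricci curvature, of the diameter ratio theorem of Kapovitch--Wilking \cite{kw}.

\begin{corollary}\label{cor:ricci}
There is an absolute constant $C$ such that every closed Riemannian $n$-manifold $M$ with non-negative Ricci curvature and finite fundamental group satisfies $\diam(\tilde M)\le C^n\diam(M)$.
\end{corollary}

All of these results come from the next theorem, which has no topological hypothesis. For real $t\ge0$ we write $S^t$ for $S^{\lfloor t\rfloor}$.

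\begin{theorem}\label{thm:structure}
Let $H$ be larger than a suitable absolute constant. Let $G$ be a finite group and $S$ a symmetric generating set containing the identity, with $|G|\le e^H|S|$. Suppose that
\[ R\ge H^{1200},\qquad \log R\le h\le H,\qquad |S^R|\le e^h|S|. \]
Then $G$ has normal subgroups $F\le A$ such that:
\begin{enumerate}
\item $F\subset S^R$.
\item $A/F$ is solvable of derived length $O(\log H)$.
\item The image of $S^{R^{1/50}}$ in $G/A$ has at most $\exp\big(10^5(h/\log R)^2\big)$ elements.
\end{enumerate}
\end{theorem}

\subsection{Kazhdan constant, Cheeger constant, and spectral gap}

We normalize the Kazhdan constant $K(G,S)$, the Cheeger constant $h(G,S)$ and the spectral gap $\lambda_1(G,S)$ as in \cite{zamora}. That paper bounds them explicitly for abelian groups and asks for explicit bounds in the non-abelian case, where asymptotic ones follow from Breuillard--Tointon \cite{bt}.

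\begin{corollary}\label{cor:kazhdan}
Let $G$ be a non-trivial finite group, $S$ a symmetric generating set, and $k\ge3$. If $\bet(P_k(\Gamma(G,S)))=0$, then
\[ 4h(G,S)\ge 2\lambda_1(G,S)\ge K(G,S)^2\ge\frac1{8k^2}\exp\Big(-2C\sqrt{\log(|G|/|S|)}\Big). \]
\end{corollary}

\subsection{Outline}

Section \ref{sec:examples} contains examples and an open problem. In Section \ref{sec:prelim} we fix notation and convert the hypothesis $\bet(X)=0$ into a statement about characters, by a variant of the winding argument of \cite{zamora}.

In Section \ref{sec:flat} we deform an orbit in the regular representation, without increasing any distance, until it is locally close to a flat of dimension $O(h/\log R)$. This is the main step. The principle that small growth or entropy produces finite-dimensional representations is familiar from \cite{st,ozawa}.

In Section \ref{sec:escape} we prove Theorem \ref{thm:structure}. The tools there are known ones: the packing and commutator argument from the proofs of Jordan's theorem, Gleason's lemmas in the form of \cite[Section 8]{bgt}, Gromov's short bases \cite{gromov}, and a chain argument for normal closures as in \cite{kw,emst}. We need versions with losses polynomial in $H$, so we give full proofs.

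In Section \ref{sec:diameter} we iterate Theorem \ref{thm:structure} and obtain the remaining results.

\section{Examples and further problems}\label{sec:examples}

Although $|G|$ is absent from the estimate in Theorem \ref{thm:main}, the finiteness of $G$ cannot be dropped.

\begin{example}
The group $SO(3)$ is transitive on $\mathbb S^2$, which is covered by $O(r^{-2})$ balls of radius $r\le1$. The estimate fails as $r\to0$.
\end{example}

\begin{example}[Kuperberg \cite{petrunin}]
The Cayley graph of the symmetric group on $n$ letters with respect to adjacent transpositions has diameter $n(n-1)/2$. By the Coxeter presentation, its complex $P_6$ is simply connected. Thus no bound in Theorem \ref{thm:main} can grow more slowly than $(\log N/\log\log N)^2$.
\end{example}

\begin{problem}
In the setting of Theorem \ref{thm:main}, is $\diam(X)/r$ bounded by a polynomial in $\log N$?
\end{problem}

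A positive answer would imply Petrunin's conjecture. Our exponent $1/2$ comes from one count: the unit ball of $d\times d$ matrices is covered by $e^{O(d^2)}$ sets of small diameter. The known classification-free bounds in Jordan's theorem have nearly the same shape (see \cite{muller}).

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Logarithms are natural, and implied constants are absolute and effective. Whenever $H$ appears, it is assumed to exceed a sufficiently large absolute constant. The only consequence of $\bet(X)=0$ that we use is that every morphism $\pi_1(X)\to\mathbb Z$ is trivial.

From now on, generating sets are symmetric and contain the identity $1$. We write $g^k:=k^{-1}gk$ for $g,k\in G$, and $[g,k]:=g^{-1}k^{-1}gk$. For $A\trianglelefteq G$, let $D(G/A)$ be the least integer $n\ge1$ with $G=AS^n$, and let $D(G):=D(G/\{1\})$. Quotients carry the image of $S$. The condition $|G|\le e^H|S|$ passes to quotients.

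The group $G$ acts on functions on $G$ by $(gf)(k):=f(g^{-1}k)$. We denote by $V$ the Euclidean space of real functions on $G$, with the $\ell^2$ norm. Operators on $V$ carry the operator norm.

\subsection{Length functions}

A \emph{length function} is a map $L:G\to[0,\infty)$ with $L(1)=0$, $L(g^{-1})=L(g)$ and $L(gk)\le L(g)+L(k)$.

\begin{lemma}\label{lem:bump}
Let $L$ be a length function on a finite group $G$, and let $t>0$ satisfy $|G|\le2^{H^2/2}|\{L\le t/2\}|$. Then there is a probability measure $\mu$ supported in $\{L<t\}$ such that $\|g\mu-\mu\|_1\le 8H^2L(g)/t$ for all $g\in G$.
\end{lemma}

\begin{proof}
Set $w:=t/(2H^2)$. By the pigeonhole principle, some $s\in[t/2,t-w]$ satisfies $|\{L\le s+w\}|\le2|\{L\le s\}|$. Let $f:=\min\{1,\max\{0,(s+w-L)/w\}\}$. Then $\|f\|_1\ge|\{L\le s\}|$. The function $gf-f$ is bounded by $L(g)/w$ and is supported on at most $4|\{L\le s\}|$ points. Take $\mu:=f/\|f\|_1$.
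\end{proof}

\subsection{Characters and the first Betti number}

\begin{definition}
A pair $(G,S)$ is \emph{admissible} if for every $A\trianglelefteq G$ and every non-trivial morphism $\chi:A\to\mathbb S^1$, there is $a\in A\cap S^{12D(G/A)}$ with $\operatorname{Re}\chi(a)\le0$.
\end{definition}

By pulling back characters, one sees that quotients of admissible pairs are admissible.

\begin{lemma}\label{lem:top}
Let $X,G,r,N$ be as in Theorem \ref{thm:main}. Fix $p\in X$ and set $S:=\{g\in G\mid d(gp,p)\le3r\}$. Then $S$ generates $G$, the pair $(G,S)$ is admissible, $|G|\le N|S|$, and $\diam(X)\le5rD(G)$.
\end{lemma}

\begin{proof}
Suppose $d(gp,p)\le nr$ with $n\ge1$ an integer. Divide a geodesic from $p$ to $gp$ into $n$ equal parts, and move each interior division point to the orbit $Gp$ by at most $r$. This shows that $g\in S^n$. Conversely, elements of $S^n$ move $p$ by at most $3rn$. Hence $S$ generates $G$ and $\diam(X)\le2r+3rD(G)$.

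One of the $N$ balls contains $gp$ for at least $|G|/N$ elements $g$. Any two of them satisfy $g^{-1}g'\in S$, so $|S|\ge|G|/N$.

Let $A\trianglelefteq G$, $n:=D(G/A)$ and $t:=4rn$. Every point of $X$ is within $t$ of $Ap$. Let $\chi:A\to\mathbb S^1$ be a morphism with positive real part on $A\cap S^{12n}$, and define
\[ f(x):=\sum_{a\in A}\chi(a)\max\{0,\,2t-d(x,ap)\}. \]
Given $x$, pick $a_0\in A$ with $d(x,a_0p)\le t$. Each $a$ contributing to $f(x)$ has $d(ap,a_0p)\le3t$, so $a_0^{-1}a\in S^{12n}$. Therefore $\operatorname{Re}(\chi(a_0)^{-1}f(x))>0$, and $f$ never vanishes.

Since $X$ is locally path connected and $\bet(X)=0$, we can write $f=e^{\Phi}$ with $\Phi:X\to\mathbb C$ continuous. As $f(ax)=\chi(a)f(x)$, the difference $\Phi(ax)-\Phi(x)$ does not depend on $x$. It defines a morphism $A\to\mathbb C$, which is zero because $A$ is finite. So $\chi$ is trivial.
\end{proof}

\section{Almost flat orbits}\label{sec:flat}

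Throughout Sections \ref{sec:flat} and \ref{sec:escape}, let $G,S,H,R,h$ be as in Theorem \ref{thm:structure}, and set
\[ \eps:=R^{-1/40}\le H^{-30}. \]

\begin{proposition}\label{prop:flat}
There are $x\in V$ and an orthogonal projection $\Pi$ on $V$ of rank $d\le 2h/\log(1/\eps)$ such that the length function $\ell(g):=\|gx-x\|$ has the following properties.
\begin{enumerate}
\item $\ell(s)\le\eps$ for all $s\in S$.
\item If $\ell(g)\le1$, then $g\in S^R$ and
\[ \|(1-\Pi)(gx-x)\|\le\eps,\qquad \|(1-\Pi)g\Pi\|\le\eps. \]
\end{enumerate}
\end{proposition}

\begin{proof}
We use the parameters
\[ \beta:=4\sqrt H,\quad \Lambda:=\eps^{-8},\quad \lambda:=\Lambda-\beta,\quad \sigma:=\eps^{16},\quad \delta:=\eps^{17}. \]
For $a\in V$, let $\gamma_a$ be the Gaussian density on $V$ with mean $a$ and identity covariance. For $y\in V$ and $g\in G$, set $\ell_y(g):=\|gy-y\|$ and
\[ \varphi_g:=\gamma_{\beta gy},\qquad q_g(z):=\frac{e^{\lambda\la z,gy\ra}}{\sum_{k\in G}e^{\lambda\la z,ky\ra}},\qquad c(g):=\int_V q_g\varphi_1 . \]
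Let $\nu_y$ be the probability density $q_1\varphi_1/c(1)$. One can think of it as a Gaussian restricted to a smoothed Voronoi cell of $y$ in the orbit $Gy$. Its mean $m(y)$ depends continuously on $y$.

The push-forward of $\nu_y$ by $g$ has density
\begin{equation}\label{eq:ratio}
q_g(z)\varphi_g(z)/c(1)=e^{\Lambda\la z,gy-y\ra}\nu_y(z).
\end{equation}
This has integral $1$, so Jensen's inequality gives
\begin{equation}\label{eq:monotone}
\la m(y),y-gy\ra\ge0\quad\text{for all }g\in G.
\end{equation}
Let $y^G$ be the average of the orbit of $y$. Averaging (\ref{eq:monotone}) gives $\la m(y),y\ra\ge\la m(y),y^G\ra$. The function $q_1$ is invariant under translation by $G$-fixed vectors, so $\la m(y),y^G\ra=\beta\|y^G\|^2$. Hence
\begin{equation}\label{eq:coercive}
\la m(y),y\ra\ge0.
\end{equation}

\medskip\noindent\textbf{Claim 1.} Suppose $\|y\|\le1$ and $\ell_y\le\delta$ on $S$. Then $\nu_y\le2e^H\gamma_a$ for some $a$ with $\|a\|\le\beta+1$. If moreover $\ell_y\ge1$ outside $S^R$, then $\nu_y\le4e^h\gamma_a$.
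\medskip

Let $\bar y:=|S|^{-1}\sum_{s\in S}sy$ and $v:=\lambda(y-\bar y)$, so that $\|v\|\le\lambda\delta\le\eps^9$. Keeping only the terms indexed by $gS$ and using convexity, we get
\begin{equation}\label{eq:denominator}
\sum_{k\in G}e^{\lambda\la z,ky\ra}\ge|S|\,e^{\lambda\la z,g\bar y\ra}\quad\text{for all }g\in G.
\end{equation}
The case $g=1$ gives, with $a:=\beta y+v$,
\begin{equation}\label{eq:numerator}
q_1\varphi_1\le|S|^{-1}e^{\la z,v\ra}\varphi_1=|S|^{-1}e^{\beta\la y,v\ra+\|v\|^2/2}\gamma_a\le2\gamma_a/|S|.
\end{equation}
Next we bound $c(1)$ from below. Both $q_1-q_g$ and $\varphi_1-\varphi_g$ have the sign of $\la z,y-gy\ra$. Integrating their product yields
\begin{equation}\label{eq:c}
c(g)+c(g^{-1})\le2c(1).
\end{equation}
Since $\sum_gc(g)=1$, we get $c(1)\ge1/|G|$. With (\ref{eq:numerator}), this proves the first assertion.

For the second, take the weighted geometric mean of the bounds (\ref{eq:denominator}) for $1$ and for $g$, with weight $\beta/(2\lambda)$ on the former. This gives $q_g\le|S|^{-1}e^{\la z,w\ra}$, where
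\[ w=gv+\tfrac\beta2(g\bar y-\bar y)=\tfrac\beta2(gy-y)+w',\qquad\|w'\|\le\Lambda\delta=\eps^9. \]
Using $\la y,gy-y\ra=-\ell_y(g)^2/2$, we obtain
\[ c(g)\le|S|^{-1}e^{\beta\la y,w\ra+\|w\|^2/2}\le|S|^{-1}e^{1-\beta^2\ell_y(g)^2/8}. \]
Thus $\sum_{g\notin S^R}c(g)\le e^He^{1-2H}\le1/2$. By (\ref{eq:c}), $c(1)\ge1/(2|S^R|)$, and Claim 1 follows from (\ref{eq:numerator}).

\medskip
Let $y$ satisfy the first hypothesis of Claim 1, let $z$ have law $\nu_y$, and let $w$ be a unit vector. Then $\mathbb P(|\la z-a,w\ra|\ge t)\le4e^{H-t^2/2}$, so $\E|\la z,w\ra|^3=O(H^{3/2})$. In particular,
\begin{equation}\label{eq:moments}
\E|\la z,w\ra|^3\le H^2,\qquad\|m(y)\|\le H^{2/3}.
\end{equation}

\medskip\noindent\textbf{Claim 2.} There is $y$ satisfying all the hypotheses of Claim 1 and such that
\begin{equation}\label{eq:critical}
\la m(y),y-gy\ra\le6H^3\sigma^2\quad\text{whenever }\ell_y(g)\le\sigma.
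\end{equation}

Choose $1\le n\le R/2$ with $|S^{n+1}|\le e^{H/\lfloor R/2\rfloor}|S^n|$. Let $y_0$ be the indicator function of $S^n$, scaled to have norm $1$. Then $\ell_{y_0}^2\le10H/R\le\delta^2$ on $S$, and $\ell_{y_0}=\sqrt2$ outside $S^R$.

Set $J:=\lceil2H\rceil$ and $\tau:=H^{-2}$. We choose $y_1,\dots,y_J$ in the closed unit ball with
\begin{equation}\label{eq:euler}
y_{j+1}+\tau m(y_{j+1})=y_j.
\end{equation}
This is possible because, by (\ref{eq:coercive}), the continuous vector field $y\mapsto y+\tau m(y)-y_j$ has non-negative inner product with $y$ on the unit sphere. By Brouwer's theorem it has a zero in the ball.

Write $\ell_j:=\ell_{y_j}$. Apply $g-1$ to (\ref{eq:euler}) and take the inner product with $(g-1)y_{j+1}$. With $y=y_{j+1}$, the result is
\begin{equation}\label{eq:contraction}
\ell_{j+1}(g)^2+\tau\la m(y),y-gy\ra+\tau\la m(y),y-g^{-1}y\ra\le\ell_j(g)\ell_{j+1}(g).
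\end{equation}
By (\ref{eq:monotone}), it follows that $\ell_{j+1}\le\ell_j$. In particular $\ell_j\le\delta$ on $S$ for all $j$. Then (\ref{eq:moments}) gives $\|y_j-y_0\|\le J\tau H^{2/3}\le1/10$, so $\ell_j\ge1$ outside $S^R$.

The sets $B_j:=\{\ell_j\le(j+1)\sigma\}$ increase with $j$ and contain $S$. Since $2^J>e^H$, there is $j<J$ with $|B_{j+1}|<2|B_j|$. Take $y:=y_{j+1}$. If $\ell_y(g)\le\sigma$, then $B_j$ and $gB_j$ both lie in $B_{j+1}$, so they intersect. Hence $\ell_j(g)\le2J\sigma\le6H\sigma$. Inserting this in (\ref{eq:contraction}) proves (\ref{eq:critical}) and Claim 2.

\medskip
Fix this $y$, let $z$ have law $\nu_y$, and define the symmetric operator $T$ by $\la Tw,w\ra:=\E\la z,w\ra^2$. The projection $\Pi$ will correspond to the small eigenvalues of $T$.

\medskip\noindent\textbf{Claim 3.} If $\ell_y(g)\le\sigma$ and $b:=gy-y$, then $\la Tb,b\ra\le\eps^7\sigma^2$ and $\|Tg-gT\|\le\eps^7$.
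\medskip

Set $Y:=\Lambda\la z,b\ra$. By (\ref{eq:ratio}) we have $\E e^Y=1$. The inequality $e^Y\ge1+Y+Y^2/2+Y^3/6$, together with (\ref{eq:moments}) and (\ref{eq:critical}), gives
\[ \E Y^2\le-2\E Y+\tfrac13\E|Y|^3\le12\Lambda H^3\sigma^2+\Lambda^3\sigma^3H^2\le13\Lambda H^3\sigma^2. \]
Dividing by $\Lambda^2$ proves the first bound. For a unit vector $w$, (\ref{eq:ratio}) gives
\[ |\la(gTg^{-1}-T)w,w\ra|=\big|\E[(e^Y-1)\la z,w\ra^2]\big|\le\E\big[|Y|(1+e^Y)\la z,w\ra^2\big]. \]
The third moment bound (\ref{eq:moments}) holds for $\nu_y$ and for its push-forward $e^Y\nu_y$. By H\"older's inequality, the last expression is at most $2\Lambda\sigma H^2\le\eps^7$. This proves Claim 3.

\medskip
Let $W$ be the span of the eigenvectors of $T$ with eigenvalue at most $\eps^4$, and let $k:=\dim W$. If $k\ge1$, Markov's inequality shows that the projection of $z$ to $W$ has norm at most $\eps^2\sqrt{2k}$ with probability at least $1/2$. The unit ball of $W$ has volume at most $(2\pi e/k)^{k/2}$, so this event has $\gamma_a$-measure at most $(2e\eps^4)^{k/2}\le\eps^k$. By Claim 1, $4e^h\eps^k\ge1/2$. Therefore
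\[ k\le 2h/\log(1/\eps)\le H-1. \]
It follows that some interval $(t_1,t_2)\subset[\eps^4/2,\eps^4]$ of length at least $\eps^4/(2H)$ contains no eigenvalue of $T$. Let $\Pi$ be the spectral projection of $T$ for $[0,t_1]$. Its rank is at most $k$.

For $g$ and $b$ as in Claim 3, we have $\|(1-\Pi)b\|^2\le\la Tb,b\ra/t_2\le\eps^2\sigma^2$. The operator $Z:=(1-\Pi)g\Pi$ satisfies $TZ-ZT=(1-\Pi)(Tg-gT)\Pi$, so
\[ t_2\|Z\|\le\|TZ\|\le\|ZT\|+\eps^7\le t_1\|Z\|+\eps^7. \]
Hence $\|Z\|\le2H\eps^3\le\eps$. The vector $x:=y/\sigma$ has the required properties.
\end{proof}

\section{Escape norms and solvable subgroups}\label{sec:escape}

In this section we prove Theorem \ref{thm:structure}. Fix $x,\Pi,d,\ell$ as in Proposition \ref{prop:flat}. For an operator $Z$ on $V$, set $\|Z\|_*:=\max\{\|Zx\|,\|Z\Pi\|\}$. This seminorm is invariant under left multiplication by $G$, so $|g|:=\|g-1\|_*$ is a length function. It measures both the translation and the rotation of $g$ along the flat. Let $U(t):=\{g\in G\mid|g|\le t\}$.

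\begin{lemma}\label{lem:approx}
The following hold.
\begin{enumerate}
\item[(a)] If $\ell(k)\le1$, then $|g^k|\le(1+\ell(k))|g|+2\eps$.
\item[(b)] If $|g|,|k|\le1$, then $|[g,k]|\le2|g||k|+4\eps$.
\item[(c)] If $t\le1/2$ and $g,g^2,\dots,g^n\in U(t)$, then $|g|\le2t/n+4\eps$.
\item[(d)] If $10\eps\le t\le1$, then $S^{t/(2\eps)}$ is covered by at most $(9/t)^{d^2}$ left translates of $U(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $g-1=(g-1)\Pi+(g-1)(1-\Pi)$. When $\ell(k)\le1$, Proposition \ref{prop:flat} gives
\[ \|(g-1)(kx-x)\|\le|g|\ell(k)+2\eps,\qquad\|(g-1)k\Pi\|\le|g|+2\eps, \]
and likewise
\begin{equation}\label{eq:second}
\|(g-1)(k-1)\|_*\le|g||k|+2\eps.
\end{equation}
The first two bounds imply (a), since $|g^k|=\|(g-1)k\|_*$. Part (b) follows from (\ref{eq:second}), since $|[g,k]|=\|(g-1)(k-1)-(k-1)(g-1)\|_*$. For (c), apply (\ref{eq:second}) to the identity
\begin{equation}\label{eq:taylor}
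n(g-1)=(g^n-1)-\sum_{i=0}^{n-1}(g-1)(g^i-1)
\end{equation}
to get $n|g|\le t+n(|g|/2+2\eps)$.

For (d), the operators $\Pi g\Pi$ lie in the unit ball of a normed space of dimension $d^2$. This ball can be split into at most $(1+8/t)^{d^2}$ sets of diameter at most $t/2$. Suppose $g,k\in S^{t/(2\eps)}$ give operators in the same set. Then $\ell(g^{-1}k)\le t$ and $\|(k-g)\Pi\|\le t/2+2\eps$, so $g^{-1}k\in U(t)$.
\end{proof}

Since $d^2\log(1/\eps)\le4H^2/\log(1/\eps)\le H^2/4$, part (d) implies
\begin{equation}\label{eq:large}
|G|\le2^{H^2/2}\,|U(10\eps)|.
\end{equation}

Set $u:=1/100$ and $U:=U(u)\subset S^R$. If $U=G$, then Theorem \ref{thm:structure} holds with $F=A=G$, so we assume $U\ne G$. The next lemma removes the additive errors in Lemma \ref{lem:approx}.

\begin{lemma}\label{lem:gleason}
There are a length function $\rho$ and a function $f:G\to\mathbb R$ with the following properties, where $\partial g:=gf-f$ and $Q:=H^{11}$.
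\begin{enumerate}
\item[(a)] $\rho(g)\le|g|/u$ for all $g$, and $\rho(g)\ge H^{-4}$ for $g\notin U$.
\item[(b)] $\rho(g^k)\le10\rho(g)$ whenever $\ell(k)\le1$.
\item[(c)] $\rho(g)/10\le\|\partial g\|_\infty\le Q\rho(g)$ for all $g$.
\item[(d)] $\|\partial(gg')-\partial g-\partial g'\|_\infty\le Q\rho(g)\rho(g')$ for $g\in G$ and $g'\in U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n(g)$ be the least $n\ge1$ with $g^n\notin U$, or $\infty$ if there is none. The \emph{escape norm} $E(g):=1/n(g)$ satisfies $E(g)\le|g|/u$. By Lemma \ref{lem:approx}(c),
\begin{equation}\label{eq:trap}
g\notin U\ \Longrightarrow\ g^i\notin U(3u)\text{ for some }1\le i\le10.
\end{equation}
If $\ell(k)\le1$, then $k^{-1}Uk\subset U(3u)$ by Lemma \ref{lem:approx}(a). So (\ref{eq:trap}) gives $E(g^k)\le10E(g)$.

For $\eta\ge0$, define the length function
\[ \rho_\eta(g):=\inf\Big\{\sum_{i=1}^j(E(g_i)+\eta)\ \Big|\ j\ge0,\ g=g_1\cdots g_j\Big\}. \]
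Each $\rho_\eta$ satisfies (b), and $\rho:=\rho_0=\lim_{\eta\to0}\rho_\eta$ is at most $E$. Let $\Delta_\eta$ be the minimum of $\rho_\eta$ on $G\setminus U$, so that $\Delta_\eta\ge\eta$.

We use the following construction twice. Suppose $\Delta_\eta>0$, and let $\mu$ be a probability measure on $U$. Set
\[ \psi(k):=\max\Big\{0,\,1-\min_{a\in U}\rho_\eta(ka^{-1})/\Delta_\eta\Big\},\qquad f:=\sum_{k}\mu(k)\,k\psi. \]
The function $\psi$ equals $1$ on $U$, vanishes outside $U(2u)$, and satisfies $\|g\psi-\psi\|_\infty\le\rho_\eta(g)/\Delta_\eta$. Hence $0\le f\le1$, $f(1)=1$, and $f$ vanishes outside $U(3u)$. So the length function $g\mapsto\|\partial g\|_\infty$ equals $1$ outside $U(3u)$, and (\ref{eq:trap}) yields
\begin{equation}\label{eq:lower}
E(g)\le10\|\partial g\|_\infty.
\end{equation}
We also have $(g-1)(g'-1)f=\sum_k(g'\mu-\mu)(k)\,k(g^k-1)\psi$. When $g'\in U$, only elements $k\in U(2u)$ contribute, so (b) gives
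\begin{equation}\label{eq:upper}
\|(g-1)(g'-1)f\|_\infty\le10\,\|g'\mu-\mu\|_1\,\rho_\eta(g)/\Delta_\eta.
\end{equation}

First take $\eta>0$. By (\ref{eq:large}), Lemma \ref{lem:bump} applies with $L=|\cdot|$ and $t=u$; let $\mu$ be the resulting measure. Fix $g\in G$, and set $P:=\lceil H^3\rceil$ and $n:=\lceil n(g)/P\rceil$. (If $n(g)=\infty$, let $n$ tend to infinity in what follows.) For $i<n$, the first $P$ powers of $g^i$ lie in $U$. Lemma \ref{lem:approx}(c) gives $|g^i|\le H^{-3}$, so $\|g^i\mu-\mu\|_1\le1/200$. Applying (\ref{eq:taylor}) to $f$ and using (\ref{eq:upper}),
\[ \|\partial g\|_\infty\le\frac1n+\frac{\rho_\eta(g)}{20\Delta_\eta}\le\Big(P+\frac1{20\Delta_\eta}\Big)(E(g)+\eta). \]
The left side is subadditive in $g$, so we may replace $E(g)+\eta$ by $\rho_\eta(g)$ on the right. Choose $g\notin U$ with $\rho_\eta(g)=\Delta_\eta$. Then (\ref{eq:lower}) gives $1\le10P\Delta_\eta+1/2$, so $\Delta_\eta\ge H^{-4}$. Letting $\eta\to0$ completes the proof of (a).

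Now take $\eta=0$. By (a) and (\ref{eq:large}), Lemma \ref{lem:bump} applies with $L=\rho$ and $t=\Delta_0$. It gives a measure $\mu$ on $U$ with $\|g\mu-\mu\|_1\le8H^6\rho(g)$. Let $f$ be the corresponding function. Then (c) follows from (\ref{eq:lower}) and the bound $\|\partial g\|_\infty\le\|g\mu-\mu\|_1$, and (d) follows from (\ref{eq:upper}).
\end{proof}

By Lemma \ref{lem:gleason}(a) and (b), the set $F:=\{\rho=0\}$ is a normal subgroup of $G$ contained in $U$. Set $\theta:=H^{-16}$, and let $G_*$ be the subgroup generated by $\{\rho\le\theta\}$.

\begin{lemma}\label{lem:nilpotent}
The group $G_*/F$ is nilpotent of class at most $H^2$.
\end{lemma}

\begin{proof}
Set $F_0:=F$. As long as $F_{i-1}\ne G_*$, let $g_i$ minimize $\rho$ on $G\setminus F_{i-1}$, and let $F_i$ be generated by $F_{i-1}$ and $g_i$. The numbers $t_i:=\rho(g_i)$ satisfy $0<t_1\le t_2\le\dots\le\theta$. By Lemma \ref{lem:gleason},
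\[ \rho([g_i,g_j])\le10\|\partial(g_ig_j)-\partial(g_jg_i)\|_\infty\le20Qt_it_j<t_i, \]
so $[g_i,g_j]\in F_{i-1}$ for all $i,j$. By induction, the groups $F_i/F$ form a central series of $G_*/F$. It remains to bound its length.

Suppose there are at least $c:=\lceil H^2\rceil$ elements $g_i$. Let $n_i$ be the power of $2$ with $\theta/2<n_it_i\le\theta$. Then $n_i$ divides $n_l$ for $l\le i$. For $I\subset\{1,\dots,c\}$, set $v_I:=\prod_{l\in I}g_l^{n_l}$, in increasing order of indices. We show that these $2^c$ elements are well separated. By Lemma \ref{lem:gleason}(d) and induction, elements $w_1,\dots,w_j\in U$ satisfy
\begin{equation}\label{eq:additive}
\Big\|\partial(w_1\cdots w_j)-\sum_l\partial w_l\Big\|_\infty\le Q\Big(\sum_l\rho(w_l)\Big)^2.
\end{equation}

Let $I\ne I'$, let $i$ be the largest index in their symmetric difference, and set
\[ w:=\prod_{l\in I\setminus I'}g_l^{n_l/n_i},\qquad w':=\prod_{l\in I'\setminus I}g_l^{n_l/n_i}. \]
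The word $w^{-1}w'$ contains $g_i^{\pm1}$ exactly once, and its other letters lie in $F_{i-1}$. So $w^{-1}w'\notin F_{i-1}$, and
\[ \|\partial w-\partial w'\|_\infty=\|\partial(w^{-1}w')\|_\infty\ge t_i/10. \]
By (\ref{eq:additive}), both $\partial v_I-\partial v_{I'}$ and $n_i(\partial w-\partial w')$ are within $2Qc^2\theta^2$ of the function $\sum_{l\in I}n_l\partial g_l-\sum_{l\in I'}n_l\partial g_l$. Therefore
\[ \|\partial(v_I^{-1}v_{I'})\|_\infty=\|\partial v_I-\partial v_{I'}\|_\infty\ge\theta/20-4Qc^2\theta^2\ge\theta/40. \]
It follows that $|v_I^{-1}v_{I'}|\ge u\theta/(40Q)>20\eps$. The $2^c$ sets $v_IU(10\eps)$ are thus disjoint, contradicting (\ref{eq:large}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Let $A(t)$ be the normal closure of $U(t)$ in $G$, and set $A:=A(u)$. We have $F\subset U\subset A\cap S^R$, which gives the first assertion. Since $u/(2\eps)\ge R^{1/50}$ and $d\le80h/\log R$, the third assertion follows from Lemma \ref{lem:approx}(d) with $t=u$.

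For the second, let $H^{-17}\le t\le u$. Consider the increasing chain of subgroups $\la U(t+3i\eps)\ra$ for $0\le i\le\lceil H^2\rceil$. By (\ref{eq:large}) they have index at most $2^{H^2/2}$, so two consecutive ones coincide. By Lemma \ref{lem:approx}(a), conjugation by an element of $S$ sends each one into the next, so the repeated subgroup is normal in $G$. Hence
\[ A(t)\le\la U(2t)\ra. \]
By Lemma \ref{lem:approx}(b), commutators of elements of $U(2t)$ lie in $U(8t^2+4\eps)\subset U(t/2)$. So the derived subgroup of $A(t)$ is contained in $A(t/2)$.

After $O(\log H)$ steps, the derived series of $A$ therefore enters $A(t)$ for some $t\in[H^{-17},2H^{-17}]$. For this $t$, Lemma \ref{lem:gleason}(a) gives $A(t)\le\la U(2t)\ra\le G_*$. By Lemma \ref{lem:nilpotent}, $G_*/F$ has derived length at most $1+2\log_2H$.
\end{proof}

\section{Diameter bounds}\label{sec:diameter}

Admissibility enters only through the following lemma, which controls one abelian layer.

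\begin{lemma}\label{lem:abelian}
Let $(G,S)$ be admissible with $|G|\le e^H|S|$. Then every $A\trianglelefteq G$ satisfies $D(G/[A,A])\le H^3D(G/A)$.
\end{lemma}

\begin{proof}
After passing to $G/[A,A]$, we may assume that $A$ is abelian. Set $n:=D(G/A)$ and $T:=A\cap S^{12n}$. Some coset of $A$ contains at least $|S||A|/|G|$ elements of $S$, so $|T|\ge|A\cap S^2|\ge e^{-H}|A|$. Choose $1\le j\le2H+1$ with $|T^{j+1}|\le2|T^j|$, and let $\mu$ be the uniform probability measure on $T^{j+1}$.

Given a non-trivial character $\chi$ of $A$, pick $t\in T$ with $\operatorname{Re}\chi(t)\le0$. Then $|\chi(a)-1|^2+|\chi(ta)-1|^2\ge1$ for all $a\in A$. Summing over $a\in T^j$ gives $\int|\chi-1|^2d\mu\ge1/4$. So the real number $\hat\mu(\chi):=\int\chi\,d\mu$ is at most $7/8$.

Let $\mu'$ be the average of $\mu$ and the point mass at $1$. Set $k:=\lceil16H\rceil$ and $\omega:=\mu*\mu*(\mu')^{*k}$. By Parseval's identity,
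\[ \sum_{\chi\ne1}|\hat\omega(\chi)|\le(15/16)^k\,|A|/|T^{j+1}|\le(15/16)^ke^H<1. \]
By Fourier inversion, $\omega$ is positive on all of $A$. Thus $A=T^{(j+1)(k+2)}$ and $D(G)=O(H^2n)$.
\end{proof}

\begin{proposition}\label{prop:diameter}
Let $(G,S)$ be admissible with $|G|\le e^H|S|$. Then $\log D(G)=O(\sqrt H)$. If $G$ is solvable, then $\log D(G)=O((\log H)^2)$.
\end{proposition}

\begin{proof}
Define
\[ L_i:=3\cdot10^4\cdot50^{-i}\sqrt H,\qquad h_0:=H,\qquad h_{i+1}:=10^5(h_i/L_i)^2. \]
The numbers $t_i:=25\cdot10^7\,h_i/L_i^2$ satisfy $t_0<1/3$ and $t_{i+1}=t_i^2$. So $h_i\le3^{1-2^i}H$. For $i\le2+\log_2\log H$ we have $L_i\ge1200\log H$, and $h_i<1$ for the largest such $i$. Hence the first index $j$ with $h_j<L_j$ satisfies $1\le j\le2+\log_2\log H$.

Set $R_i:=e^{L_i}$. We construct quotients $(G_i,S_i)$ of $(G_0,S_0):=(G,S)$ with $|S_i^{R_i}|\le e^{h_i}|S_i|$. For $i<j$, apply Theorem \ref{thm:structure} to $(G_i,S_i)$ with parameters $H,R_i,h_i$, obtaining $F_i\le A_i$. The quotient $G_{i+1}:=G_i/A_i$ then satisfies the stronger bound $|S_{i+1}^{R_{i+1}}|\le e^{h_{i+1}}$.

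At the last stage, $|S_j^{R_j}|<R_j$. Balls grow strictly until they fill the group, so $D(G_j)\le R_j$. For $i<j$, apply Lemma \ref{lem:abelian} along the derived series of $A_i$, which enters $F_i\subset S_i^{R_i}$ after $O(\log H)$ steps. This gives
\[ D(G_i)\le R_i+e^{O((\log H)^2)}D(G_{i+1}). \]
Combining these $j$ inequalities,
\[ \log D(G)\le3\cdot10^4\sqrt H+O\big((\log H)^2\log\log H\big). \]

If $G$ is solvable, apply Theorem \ref{thm:structure} only once, with $h=H$ and $R=H^{1200}$. The image of $S$ in $G/A$ has $e^{O(H^2)}$ elements, so $|G/A|\le e^{O(H^2)}$. By Glasby's theorem \cite{glasby}, a solvable group of order $n\ge2$ has derived length less than $3\log_2\log_2n+9$. Hence the derived series of $G$ enters $F\subset S^R$ after $O(\log H)$ steps, and Lemma \ref{lem:abelian} gives $D(G)\le R+H^{O(\log H)}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:solvable}]
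If $N=1$, then $\diam(X)\le2r$. Otherwise, take $S$ as in Lemma \ref{lem:top}, and apply Proposition \ref{prop:diameter} with $H:=\max\{H_0,\log N\}$, where $H_0$ is a large absolute constant. Both theorems follow from $\diam(X)\le5rD(G)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:graph}]
Give the edges of $X:=P_k(\Gamma)$ length $1$, and make each disk a round hemisphere with the corresponding loop as its equator. Then $\Gamma$ embeds isometrically in $X$, its automorphism group $G$ acts on $X$ by isometries, and every point is within $k/4+1/2$ of a vertex. In particular, $\diam(X/G)\le2k$.

Choose a maximal set of vertices with pairwise distances at least $3$. It has at most $n/(q+1)$ elements, and every vertex is within distance $2$ of it. So the balls of radius $2k$ around its elements cover $X$, and Theorem \ref{thm:main} applies with $r=2k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ricci}]
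Set $r:=\diam(M)$ and $t:=\log(2\diam(\tilde M)/r)$. By the Bishop--Gromov inequality, each ball of radius $r/2$ in $\tilde M$ has volume at least $e^{-nt}\operatorname{Vol}(\tilde M)$. Hence $\tilde M$ is covered by at most $e^{nt}$ balls of radius $r$. Theorem \ref{thm:main} gives $t\le\log4+C\sqrt{nt}$, so $t=O(n)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:kazhdan}]
The first two inequalities are standard; see \cite[(2)]{zamora}. For a unit vector $v$ in a non-trivial irreducible unitary representation, the average of $\|gv-v\|^2$ over $G$ is $2$. So some generator moves $v$ by at least $\sqrt2/\diam(\Gamma(G,S))$. Now apply Corollary \ref{cor:graph}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bft} I. Benjamini, H. Finucane, R. Tessera. \textit{On the scaling limit of finite vertex transitive graphs with large diameter}. Combinatorica \textbf{37} (2017), 333--374.

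\bibitem{bgt} E. Breuillard, B. Green, T. Tao. \textit{The structure of approximate groups}. Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{116} (2012), 115--221.

\bibitem{bt} E. Breuillard, M. Tointon. \textit{Nilprogressions and groups with moderate growth}. Adv. Math. \textbf{289} (2016), 1008--1055.

\bibitem{emst} S. Eberhard, E. Maini, L. Sabatini, G. Tracey. \textit{Diameter bounds for arbitrary finite groups and applications}. arXiv:2604.15303.

\bibitem{glasby} S. P. Glasby. \textit{The composition and derived lengths of a soluble group}. J. Algebra \textbf{120} (1989), 406--413.

\bibitem{gromov} M. Gromov. \textit{Almost flat manifolds}. J. Differential Geom. \textbf{13} (1978), 231--241.

\bibitem{kw} V. Kapovitch, B. Wilking. \textit{Structure of fundamental groups of manifolds with Ricci curvature bounded below}. arXiv:1105.5955.

\bibitem{muller} P. M\"uller. \textit{A note about Jordan's bound on the size of finite linear groups}. arXiv:2603.15813.

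\bibitem{ozawa} N. Ozawa. \textit{A functional analysis proof of Gromov's polynomial growth theorem}. Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{51} (2018), 549--556.

\bibitem{petrunin} A. Petrunin. \textit{Diameter of universal cover}. MathOverflow, question 8534.

\bibitem{st} Y. Shalom, T. Tao. \textit{A finitary version of Gromov's polynomial growth theorem}. Geom. Funct. Anal. \textbf{20} (2010), 1502--1547.

\bibitem{zamora} S. Zamora. \textit{Fundamental groups and group presentations with bounded relator lengths}. arXiv:1807.08827.

\bibitem{quant} \textit{The quantitative structure of approximate groups}. Preprint, arXiv:2612.19666.

\bibitem{convex} \textit{Convex models and quantitative structures of approximate groups}. Preprint, arXiv:2612.50744.

\end{thebibliography}

\end{document}
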